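# Exact short-distance correlations of the two-dimensional Fermi gas for atom-resolved microscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact short-distance form of the correlation functions that continuum microscopes measure in two-dimensional Fermi gases. The results are proved for the harmonically trapped zero-range model at any atom number, scattering length and temperature. We determine both pair correlations up to a remainder of order $r^4$, apart from logarithms. The Fermi hole is parabolic, without the $r^2\ln r$ term of BCS theory and its time-dependent extension. A combination of two measured correlators gives the contact with a systematic error of order $r^4$ instead of $r^2$. Every higher correlation function follows a power law multiplied by a universal power of a logarithm. In particular, the correlation of two spin-up atoms and one spin-down atom vanishes as $r^2\ln^3(a/r)$, which settles the question of whether it diverges.

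---

Short distances are where a strongly correlated gas admits exact statements. For atoms with contact interactions, Tan's relation fixes the probability of finding two opposite spins close together in terms of one many-body quantity, the contact [1,2].

Continuum quantum gas microscopes now record such correlations directly [3–5]. Yao *et al.* [3] measured the pair correlations of a two-dimensional (2D) Fermi gas in the BEC-BCS crossover. They extracted the dimensionless contact $c$ by fitting the functional forms of BCS theory [6],

$$
g_{\uparrow\downarrow}=1+4c\,[J_0(kr)K_0(r/b)]^2,\qquad g_{\uparrow\uparrow}=1-4c\,[J_1(kr)K_1(r/b)]^2, \tag{1}
$$

with $c=1/(kb)^2$. They named this assumption and the finite probing distance as possible causes of a slight overestimate of $c$. Daix *et al.* [7] then found marked departures from BCS theory and obtained the contact from Tan's leading-order law. They also observed three-point correlations that rise towards short distances. They asked whether $g_{\uparrow\uparrow\downarrow}$ diverges in strictly two dimensions, as it does in three [8].

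However, exact results in 2D go little beyond Tan's law. Werner and Castin [2] obtained the next term of $g_{\uparrow\downarrow}$, of order $r^2\ln^2r$. Recent theories that include collective modes explain the observed dip of $g_{\uparrow\downarrow}$ below one [9,10], but they are approximate. The theory of Ref. [9], like Eq. (1), gives $g_{\uparrow\uparrow}$ a leading term $r^2\ln r$.

Here we replace Eq. (1) at short distances by exact expansions, use them to reduce the systematic error of the contact, and find the short-distance law of every higher correlation function. Complete proofs are in the Supplemental material.

We consider $N$ spin-1/2 fermions in a 2D harmonic trap, which may be anisotropic. When two opposite spins approach, the wave function behaves as $\ell\equiv\ln(a/r)$, where $a=a_{\rm 2D}$ is the scattering length. The state is any mixture of eigenstates with finite energy moments, which includes all eigenstates and all thermal states.

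Correlation functions are joint densities of atoms, averaged over their center of mass with a bounded weight $w\ge0$ that selects a region of the cloud. They are normalized by constant factors, the mean densities in that region. Pair correlations are also averaged over orientation. We write $\tilde O(r^j)$ for a quantity bounded by $r^j$ times a power of $|\ln r|$. For the remainders in Theorem 1, this bound refers to the mean absolute value over a disc of radius $r$, which is what matters for pair counts.

**Theorem 1.** *There are constants $c,c_1,\kappa,\kappa'$ such that, as $r\to0$,*

$$
g_{\uparrow\downarrow}(r)=4c\,\ell^2-4c_1r^2\ell(\ell+1)+\kappa'r^2+\tilde O(r^4), \tag{2}
$$

$$
g_{\uparrow\uparrow}(r)=\kappa r^2+\tilde O(r^4). \tag{3}
$$

*If the state is invariant under spin rotations, then $\kappa'=\kappa/2$.*

Spin-invariant states include singlets and the thermal state of $N$ atoms at zero spin field.

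Both forms in Eq. (1) disagree with this theorem. The first cannot match the $\ell^2$, $\ell$ and constant terms of Eq. (2) simultaneously, so its relative mismatch is at least of order $1/\ell^2$. The second behaves as $(r/b)^2\ln(b/r)$, whereas the exact ratio $g_{\uparrow\uparrow}/r^2$ stays finite. The BCS logarithm arises when a spin-down atom approaches two nearby spin-up atoms. The exact wave function suppresses these configurations much more strongly.

We now turn to the contact. In a spin-invariant state, subtracting $g_{\uparrow\uparrow}/2$ removes the odd partial waves from $g_{\uparrow\downarrow}$. The difference equals $2g_{nn}-\tfrac32g_{\uparrow\uparrow}$, where $g_{nn}$ is the total-density correlation, so it requires only the two kinds of image already taken in Refs. [3,7]. For $c>0$, Theorem 1 gives

$$
g_{\uparrow\downarrow}(r)-\tfrac12g_{\uparrow\uparrow}(r)=4c\,u_k(r)^2+\tilde O(r^4). \tag{4}
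$$

Here $k^2=2c_1/c$ may have either sign, and

$$
u_k(r)=\left[\ln(ka/2)+\gamma\right]J_0(kr)-\tfrac\pi2Y_0(kr)=\ell-\tfrac14k^2r^2(\ell+1)+\tilde O(r^4)
$$

is the two-body solution at relative wave number $k$, with $\gamma$ Euler's constant. Equation (4) has two parameters, as Eq. (1) does, but it is exact through order $r^2$ at every coupling.

No fit is needed either. Let $S(r)$ be the integral of the left side of Eq. (4) over a disc of radius $r$. Then $S=4cI_0-4c_1I_1+\tilde O(r^6)$, where

$$
I_0=\pi r^2\left(\ell^2+\ell+\tfrac12\right),\qquad I_1=\tfrac\pi2r^4\left(\ell^2+\tfrac32\ell+\tfrac38\right).
$$

Pair counts at two radii therefore give

$$
c=\frac14\,\frac{S(r)I_1(2r)-S(2r)I_1(r)}{I_0(r)I_1(2r)-I_0(2r)I_1(r)}+\tilde O(r^4). \tag{5}
$$

By comparison, Tan's leading law leaves a relative error of order $r^2$.

We next consider a cluster of $p$ spin-up and $q$ spin-down atoms. The ground states of $p+q$ ideal fermions with these spins in an isotropic oscillator are a Gaussian times homogeneous polynomials of some degree $L$. Let $\lambda$ be the largest eigenvalue of

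$$
M=2\pi\sum_{i\in\uparrow,\,j\in\downarrow}\delta^2(x_i-x_j) \tag{6}
$$

within this ground manifold, in oscillator units. Let the polynomials $P_\alpha$ span the corresponding eigenspace.

**Theorem 2.** *Let $p+q\ge2$ and $(p,q)\ne(1,1)$. Let $X$ denote the relative coordinates of the cluster. As $\delta\to0$,*

$$
\frac{g_{p,q}(\delta X)}{\delta^{2L}\ln^{2\lambda}(a/\delta)}\longrightarrow\sum_{\alpha,\alpha'}\mathcal C_{\alpha\alpha'}P_\alpha(X)\overline{P_{\alpha'}(X)} \tag{7}
$$

*in $L^1$ on bounded sets of $X$. The matrix $\mathcal C$ is positive semidefinite. It is nonzero in every thermal state at $T>0$ that contains the required atoms, provided $w>0$ on some open set.*

The exponents depend on neither the coupling nor the state, and the last statement shows that they are attained. The first cases are listed below.

| Cluster | $L$ | $\lambda$ | Law |
|---|---|---|---|
| ↑↑ | 1 | 0 | $r^2$ |
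| ↑↑↓ | 1 | 3/2 | $r^2\ell^3$ |
| ↑↑↑ | 2 | 0 | $r^4$ |
| ↑↑↑↓ | 2 | 2 | $r^4\ell^4$ |
| ↑↑↓↓ | 2 | 3 | $r^4\ell^6$ |
| ↑↑↑↓↓ | 3 | 7/2 | $r^6\ell^7$ |
| ↑↑↑↓↓↓ | 4 | 5 | $r^8\ell^{10}$ |

If the two spin components fill $s_\uparrow$ and $s_\downarrow$ complete shells, then

$$
\lambda=\sum_{0\le j<\min(s_\uparrow,s_\downarrow)}(s_\uparrow-j)(s_\downarrow-j). \tag{8}
$$

For a triangle of size $r$ with like spins at $x_1,x_2$, averaging Eq. (7) over orientation gives

$$
g_{\uparrow\uparrow\downarrow}\simeq\mathcal C_3\,|x_1-x_2|^2\ln^3(a/r). \tag{9}
$$

This answers the question of Ref. [7]. In strictly two dimensions the three-point correlation does not diverge, and any rise towards short distances must turn over. The coefficient $\mathcal C_3$ is the 2D counterpart of the three-body contact defined in Ref. [8] and recently measured at unitarity [11].

We note that the numbers $\lambda$ are one-loop anomalous dimensions. Nishida and Son [12] computed such dimensions near two dimensions for up to six fermions, including the value $3/2$, so renormalization-group reasoning suggests these logarithms. A bosonic analogue appears in the moments of the critical stochastic heat flow [13]. Theorem 2 establishes the law for the correlation functions of the interacting Fermi gas, with a limit that exists and is nonzero.

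The theorems are asymptotic statements at fixed $N$. The constants in the remainders are not shown to be uniform in $N$, and we do not determine their size at present experimental resolution. We have not reanalyzed any data, and excitations of the transverse confinement lie outside the model.

In conclusion, we have obtained exact short-distance laws for the correlation functions of the 2D Fermi gas. They remove the mean-field assumption from the extraction of the contact and lower its systematic error by two powers of the probing distance. They also define a hierarchy of many-body contacts accessible in atom-resolved images. Computing these coefficients across the crossover is a natural next step.

## Supplemental material

### Zero-range model and localization

We set $\hbar=2m=1$ and denote the total trap potential by $V$. Constants in $\lesssim$, $O$ and $C$ may depend on $N$, $a$ and the trap. Those in $\lesssim_E$ and $\tilde O$ may also grow polynomially with the energy $E$ of an eigenstate.

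We define the zero-range model (see Refs. [2,14]) through a ground-state representation, following the idea of Ref. [15]. Let $f$ be smooth and nonincreasing, equal to $\ln(a/r)$ for $r\le r_*$ and constant for $r\ge2r_*$. Choose $r_*$ so small that $f\ge1$ and $r|f'|/f\le\varepsilon$, where $\varepsilon$ is small depending on $N$. Put $F=\prod_{i<j}f(r_{ij})$. For $\Psi=F\phi$ with $\phi\in C_c^\infty(\mathbb R^{2N})$, the energy is

$$
Q[\Psi]=\int F^2\left(|\nabla\phi|^2+(W+V)|\phi|^2\right). \tag{S1}
$$

Here $W=-\Delta F/F$, evaluated away from the collision planes. It obeys

$$
|W|\le C+\varepsilon^2U,\qquad U=\sum_{i,j,k\ \rm distinct}\frac1{r_{ij}r_{ik}}.
$$

**Lemma 1.** *$\int F^2U|\phi|^2\lesssim\int F^2|\nabla\phi|^2$, with a constant depending only on $N$.*

*Proof.* Put $u=x_j-x_i$ and $v=x_k-x_i$. Let $\mathbf Z$ be the vector field with components $\hat u/(|u|+|v|)$ along $x_j$ and $\hat v/(|u|+|v|)$ along $x_k$. Then

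$$
\operatorname{div}\mathbf Z=\frac1{|u||v|}-\frac2{(|u|+|v|)^2}\ge\frac1{2|u||v|}\ge|\mathbf Z|^2,\qquad|\mathbf Z\cdot\nabla\ln F|\lesssim\varepsilon U.
$$

Integrate $F^2|\phi|^2\operatorname{div}\mathbf Z$ by parts and sum over triples. For $I=\int F^2U|\phi|^2$, this gives $I\lesssim I^{1/2}(\int F^2|\nabla\phi|^2)^{1/2}+\varepsilon I$. ∎

Hence $Q$ is bounded below and closable, and its closure defines the Hamiltonian $H$. This operator has the required properties:

- Away from collisions it acts as $-\Delta+V$.
- For an $s$-wave $A\ln(a/r)+A'$, the natural boundary condition $rf^2\partial_r(\Psi/f)\to0$ reads $A'=0$. This is the Bethe–Peierls condition. Like spins have no $s$-wave and do not interact.
- Cutting out a $\delta$-neighborhood of the multiple collisions costs energy $\tilde O(\delta^2)$ for smooth $\phi$. Thus no few-body parameter enters.
- It commutes with permutations, and hence with spin rotations.

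Let $H_{\rm osc}=1-\Delta+V$. For a large constant $K$, Lemma 1 gives $Q[\Psi]+K\|\Psi\|^2\gtrsim\langle\phi,H_{\rm osc}\phi\rangle$. Since $F^2$ is uniformly locally in every finite $L^p$, Sobolev's inequality gives $\|\Psi\|^2\lesssim\|\phi\|_{H^{1/2}}^2\le\langle\phi,H_{\rm osc}^{1/2}\phi\rangle$. By the min-max principle, the eigenvalues of $H$ grow at least as a power of their index. In particular, thermal states have finite energy moments.

For real bounded Lipschitz $\eta$, Eq. (S1) gives the localization identity

$$
\operatorname{Re}Q[\eta^2\Psi,\Psi]=Q[\eta\Psi]-\int|\nabla\eta|^2|\Psi|^2. \tag{S2}
$$

Fix a cluster of $n=p+q$ atoms. Use orthonormal coordinates $(X,Y)$, where $X\in\mathbb R^D$ is internal to the cluster and $D=2n-2$. The variable $Y$ contains the cluster's center of mass and all other atoms. Put $R=|X|$.

Removing from $F$ the factors that join the cluster to other atoms gives a decoupled Hamiltonian $h+H'$, with $h$ acting on $X$ and $H'$ on $Y$. We write $h_0$ for $h$ without the trap, and $Q_0$ for its form. By integration by parts, the forms of $H$ and $h+H'$ agree on functions supported away from collisions between the cluster and other atoms. Choose $K$ so that $H$, $h$ and $H'$ are all bounded below by $-K/2$.

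The next lemma uses the wave-equation method of Ref. [16].

**Lemma 2.** *Let $\mathcal L=H+K$ or $h+H'+K$. Suppose $\Psi$ lies in the form domain and solves $\mathcal L\Psi=\mathcal E\Psi$ weakly within distance $\tau$ of a set $\Omega$, with $0\le\tau^2\mathcal E\le1$. Then there is $\Phi$, with the same permutation symmetry, that equals $\Psi$ on $\Omega$ and obeys $\|(\tau^2\mathcal L)^k\Phi\|\le C_k\|\Psi\|$ for every $k\ge0$.*

*Proof.* Equation (S2) and $\mathcal L\ge0$ imply $\|e^\xi e^{-s\mathcal L}e^{-\xi}\|\le e^{s\|\nabla\xi\|_\infty^2}$ for bounded Lipschitz $\xi$. Hence matrix elements of $e^{-s\mathcal L}$ between sets at distance $d$ are bounded by $e^{-d^2/4s}$. For nonnegative self-adjoint operators, this Davies–Gaffney bound is equivalent to the statement that $\cos(s\sqrt{\mathcal L})$ enlarges supports by at most $|s|$ [17].

Let $\Theta$ be the Fourier transform of a smooth even probability density compactly supported in $(-1,1)$. Then $\Theta\ge1/2$ on $[0,1]$. Put $\Phi=\Theta(\tau\sqrt{\mathcal L})\Psi/\Theta(\tau\sqrt{\mathcal E})$, which obeys the norm bounds. The function

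$$
\Theta_1(x)=\frac{\Theta(\tau x)/\Theta(\tau\sqrt{\mathcal E})-1}{x^2-\mathcal E}
$$

is even, entire, of exponential type below $\tau$, and $O(x^{-2})$ on the real axis. By the Paley–Wiener theorem, $\Theta_1(\sqrt{\mathcal L})$ enlarges supports by less than $\tau$. For $\theta$ supported in $\Omega$, the weak equation therefore gives

$$
\langle\theta,\Phi-\Psi\rangle=\langle(\mathcal L-\mathcal E)\Theta_1(\sqrt{\mathcal L})\theta,\Psi\rangle=0.\qquad\blacksquare
$$

### Hyperangular energy

Assume $(p,q)\ne(1,1)$, so that $L\ge1$. Cluster functions are antisymmetric within each spin component and may take values in a Hilbert space.

Let $\mathcal P$ be the space of antisymmetric polynomials of the lowest degree $L$. The Laplacian and the total gradient lower the degree and preserve antisymmetry. Members of $\mathcal P$ are therefore harmonic and translation invariant. On the unit sphere $\mathbb S\subset\mathbb R^D$, they span the lowest antisymmetric eigenspace of $-\Delta_{\mathbb S}$, with eigenvalue $\mu=L(L+D-2)$. Put $\Lambda=L+D/2-1\ge1$.

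For each of the $n_2=n(n-1)/2$ pairs, set $X_{ij}=(x_i-x_j)/\sqrt2$, and define

$$
t=\ln\frac a{\sqrt2R},\quad s_{ij}=\ln\frac R{|X_{ij}|}\ge0,\quad s=\sum_{i<j}s_{ij},\quad F_t=\prod_{i<j}\Big(1+\frac{s_{ij}}t\Big).
$$

For small $R$, the cluster's factor is $F=t^{n_2}F_t$. Put $\beta=-R\partial_R\ln F=\sum(t+s_{ij})^{-1}$. Expand $|F\partial_R(\psi/F)|^2=|\partial_R\psi+\beta\psi/R|^2$ and integrate the cross term by parts. For $\psi$ supported at small nonzero $R$, this gives

$$
Q_0[\psi]=\int dR\left(R^{D-1}\|\partial_R\psi\|^2+R^{D-3}q_t[\psi]\right). \tag{S3}
$$

Here norms are taken on $\mathbb S$, and with $\phi=\psi/F_t$,

$$
q_t[\psi]=\int_{\mathbb S}F_t^2\left(|\nabla\phi|^2+W_t|\phi|^2\right),\qquad W_t=R^2W+\beta^2-(D-2)\beta-R\partial_R\beta .
$$

The two-body part of $W$ vanishes in this range. For $n\ge3$ we have $1+s\lesssim U$ on $\mathbb S$, while for $n=2$ we have $W_t=0$. Thus

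$$
\Big|W_t+\frac{(D-2)n_2}t\Big|\lesssim\frac U{t^2},\qquad\int_{\mathbb S}F_t^2U|\phi|^2\lesssim\int_{\mathbb S}F_t^2\left(|\nabla\phi|^2+|\phi|^2\right). \tag{S4}
$$

The second bound is Lemma 1 applied to $\phi$ times a radial bump on one dyadic shell, across which $F$ changes by a bounded factor.

Since $\Delta_{\mathbb S}s=(D-2)n_2-2\pi\sum\delta^2(X_{ij})$, any $P,P'\in\mathcal P$ satisfy

$$
2\int_{\mathbb S}s\left(\nabla\bar P\cdot\nabla P'-\mu\bar PP'\right)=\int_{\mathbb S}s\,\Delta_{\mathbb S}(\bar PP')=(D-2)n_2\langle P,P'\rangle-2\Lambda\langle P,MP'\rangle, \tag{S5}
$$

where $\langle P,MP'\rangle=(\pi/\Lambda)\sum\int_{\mathbb S}\delta^2(X_{ij})\bar PP'$.

This $M$ is the operator of Eq. (6). Indeed, with Gaussian weight $e^{-R^2}$, the radial integrals with and without $\delta^2(X_{ij})$ are $\Gamma(\Lambda)/2$ and $\Gamma(\Lambda+1)/2$, and $\delta^2(X_{ij})=2\delta^2(x_i-x_j)$. Like-spin pairs do not contribute.

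Choose the $P_\alpha$ orthonormal on $\mathbb S$. Decompose $\phi=\phi_1+\phi_2+\phi_\perp$ orthogonally, with $\phi_1$ in the span of the $P_\alpha$, $\phi_2$ in the rest of $\mathcal P$, and $\phi_\perp\perp\mathcal P$. Write $N_\perp=\|\phi_\perp\|_{H^1(\mathbb S)}$ and $\nu=\mu-2\Lambda\lambda/t$.

**Lemma 3.** *For large $t$,*

$$
q_t[\psi]\ge\left(\nu-C/t^2\right)\|\psi\|^2+\mathcal D,\qquad\mathcal D=C^{-1}\left(N_\perp^2+\|\phi_2\|^2/t\right), \tag{S6}
$$

$$
\big|q_t[F_tP_\alpha,\psi]-\nu\langle F_tP_\alpha,\psi\rangle\big|\lesssim N_\perp/t+\|\psi\|/t^2. \tag{S7}
$$

*Proof.* We have $F_t^2\ge1+2s/t$, and the difference is $O(t^{-2})$ in every finite $L^p(\mathbb S)$. Put $\phi_0=\phi_1+\phi_2$. All norms on $\mathcal P$ are equivalent, and $\|\phi_0\|\le\|\phi\|\le\|\psi\|$. Hölder's and Sobolev's inequalities give

$$
\int F_t^2|\nabla\phi|^2\ge\mu\|\phi_0\|^2+\|\nabla\phi_\perp\|^2+\frac2t\int s|\nabla\phi_0|^2-O(\mathcal R),
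$$

$$
\|\psi\|^2=\|\phi_0\|^2+\|\phi_\perp\|^2+\frac2t\int s|\phi_0|^2+O(\mathcal R),
$$

where $\mathcal R=\|\phi_0\|^2/t^2+\|\phi_0\|N_\perp/t+N_\perp^2/t$. Combining these with Eqs. (S4) and (S5),

$$
q_t[\psi]-\nu\|\psi\|^2\ge\|\nabla\phi_\perp\|^2-\mu\|\phi_\perp\|^2+\frac{2\Lambda}t\langle\phi_0,(\lambda-M)\phi_0\rangle-O(\mathcal R).
$$

The gap of $-\Delta_{\mathbb S}$ above $\mu$ makes the first two terms $\gtrsim N_\perp^2$. The third is $\gtrsim\|\phi_2\|^2/t$. Absorbing $\mathcal R$ proves Eq. (S6).

For Eq. (S7), expand $\int F_t^2[\nabla\bar P_\alpha\cdot\nabla\phi+(W_t-\nu)\bar P_\alpha\phi]$ in $1/t$. The zeroth order vanishes. By Eq. (S5), the first order with $\phi_0$ is $(2\Lambda/t)\langle P_\alpha,(\lambda-M)\phi_0\rangle=0$. The first order with $\phi_\perp$ is $O(N_\perp/t)$. Since $U\in L^p(\mathbb S)$ for all $p<2$, the remainder is $O(\|\phi\|_{H^1}/t^2)$, and $\|\phi\|_{H^1}\lesssim\|\psi\|+N_\perp$. ∎

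### An isolated cluster

Put $G(R)=R^Lt^\lambda$ and $u(R)=\|\psi(R\,\cdot)\|_{L^2(\mathbb S)}$, and let $z_\alpha=\langle F_tP_\alpha,\psi\rangle/G$. The first step below is a differential inequality for a density, in the spirit of Ref. [18].

**Lemma 4.** *Let $\psi$ be in the form domain, with $h_0\psi=\theta$ weakly for $R<R_0$ and $|\theta|\le\mathcal E|\psi|$ pointwise. Suppose $R_0$ and $\mathcal ER_0^2$ are small enough. Then:*

1. *$u(R)/G(R)\le2u(R')/G(R')$ for $R\le R'\le R_0$.*
2. *$\psi(\delta X)/G(\delta)\to\sum_\alpha B_\alpha P_\alpha(X)$ in $L^2$ of the unit ball, for some coefficients $B_\alpha$.*
3. *$|B_\alpha-z_\alpha(R_0)|\lesssim\left(t(R_0)^{-1/2}+\mathcal ER_0^2\right)u(R_0)/G(R_0)$.*

*Proof.* On radial functions, $R^2\Delta=\partial_t^2-(D-2)\partial_t$. Hence, for any $k(t)$,

$$
R^2\Delta(Gk)=\Big(\nu+\frac{\lambda(\lambda-1)}{t^2}\Big)Gk+G\Big[k_{tt}-2\Big(\Lambda-\frac\lambda t\Big)k_t\Big].
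$$

Take $k=1-C'/t-C'\mathcal ER^2$ with $C'$ large. Under the smallness assumptions, $\tilde G=Gk$ lies between $G/2$ and $G$ and satisfies

$$
R^2\Delta\tilde G\le(\nu-C/t^2-\mathcal ER^2)\tilde G.
$$

Put $y=u^2/\tilde G^2$ and $\tilde\Pi=R^{D-1}\tilde G^2$.

For a radial cutoff $\eta$, Eq. (S2) gives $Q_0[\eta\psi]\le\int(\eta'^2+\mathcal E\eta^2)|\psi|^2$. Insert Eqs. (S3) and (S6), use $\|\partial_R(\eta\psi)\|\ge|(\eta u)'|$, and factor out $\tilde G$. The result is

$$
\int\tilde\Pi\left[(\eta\sqrt y)'^2-\eta'^2y\right]dR+\int\eta^2\mathcal DR^{D-3}dR\le0. \tag{S8}
$$

The bracket is at least $(\eta^2)'y'/2$. For $R_1<R_2\le R_0$, choose

$$
\eta^2=\tilde\zeta(R)=\int_{\max(R,R_1)}^{R_2}\frac{dR'}{\tilde\Pi(R')}\quad(R<R_2),
$$

and $\eta=0$ beyond $R_2$.

This choice is admissible by approximation. Near $R_2$, use $\sqrt{\tilde\zeta+\epsilon^2}-\epsilon$. Near the origin, a cutoff at radius $\epsilon$ lowers the left side of Eq. (S8) by at most a multiple of $\tilde\zeta(0)\int_{R<2\epsilon}|\psi|^2/R^2$. This tends to zero, because $\psi/R\in L^2$ by Lemma 1 for $n\ge3$ and by antisymmetry for $n=2$. We obtain

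$$
y(R_1)+2\int_{R_1}^{R_2}\tilde\zeta\,\mathcal DR^{D-3}dR\le y(R_2). \tag{S9}
$$

The same bound holds with the integral extended to $0$, by keeping the nonnegative contribution of $R<R_1$ in Eq. (S8). Thus $y$ is nondecreasing, which proves statement 1. Letting $R_1\to0$ also gives

$$
\int_0^{R_0/2}\frac{N_\perp^2+\|\phi_2\|^2/t}{G^2}\,\frac{dR}R<\infty. \tag{S10}
$$

Next define $\Pi$ and $\zeta$ with $G$ in place of $\tilde G$. They are comparable to $\tilde\Pi$ and $\tilde\zeta$, and $\Pi(\zeta+R|\zeta'|)\lesssim R$ because $\Lambda>0$. Test the equation with $G\zeta F_tP_\alpha$. A cutoff at the origin can be removed because $z_\alpha$ is bounded and $\Pi/R\to0$.

The first two $t$-derivatives of $F_tP_\alpha$ have norm $O(t^{-2})$. In terms containing them, move the radial derivative off $\psi$. Equations (S3) and (S7) then give

$$
|z_\alpha(R_2)-z_\alpha(R_1)|=\Big|\int\Pi\zeta'z_\alpha'\,dR\Big|\lesssim\int R^{D-3}G\Big[\frac{(\zeta+R|\zeta'|)u}{t^2}+\zeta\mathcal ER^2u+\frac{\zeta N_\perp}t\Big]dR.
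$$

Use $u\le G\sqrt{y(R_2)}$ in the first two terms. Use Cauchy–Schwarz and Eq. (S9) in the last. Since $\int_0^{R_2}dR/(Rt^2)=1/t(R_2)$,

$$
|z_\alpha(R_2)-z_\alpha(R_1)|\lesssim\left(t(R_2)^{-1/2}+\mathcal ER_2^2\right)\sqrt{y(R_2)}.
$$

Hence $z_\alpha$ has a limit $B_\alpha$ satisfying statement 3.

On shrinking dyadic shells, Eq. (S10) now gives $\psi/G=\sum B_\alpha P_\alpha+\phi_2/G+o(1)$ in mean square. Since $y$ converges, the shell average of $\|\phi_2\|^2/G^2$ converges too. Its limit is zero by Eq. (S10), because $\int_0dR/(Rt)$ diverges. Statement 1 controls the inner shells, so statement 2 follows. ∎

**Lemma 5.** *Let $2k>L+D/2$ and $\Phi\in\operatorname{Dom}h^k$. For $\delta\le\rho$, with $\rho$ below a fixed small length,*

$$
\|\Phi\|_{R<\delta}\lesssim(\delta/\rho)^{L+D/2}\,t(\delta)^\lambda\left(\|\Phi\|+\|(\rho^2h)^k\Phi\|\right).
$$

*Moreover, statement 2 of Lemma 4 holds for $\Phi$.*

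*Proof.* First suppose $\Phi$ has spectral support in $|h|\le\rho^{-2}$. The sequence-valued function $\psi=(2^{-j}(\rho^2h)^j\Phi)_{j\ge0}$ obeys $\|\psi\|\le2\|\Phi\|$ and, pointwise, $|h\psi|\le2\rho^{-2}|\psi|$. Lemma 4 applies with $\mathcal E=3\rho^{-2}$ and $R_0$ a small multiple of $\rho$.

Averaging statement 1 over $R_0/2<R'<R_0$ gives the bound for $\delta\le R_0/2$. For larger $\delta$ it is trivial.

In general, split $\Phi$ into dyadic spectral bands with $|h|\le4^j\rho^{-2}$. The $j$th band contributes a factor $2^{j(L+D/2)}4^{-jk}$, which is summable. Dominated convergence gives the limit. ∎

### A cluster inside the gas: proof of Theorem 2

Let $\Psi$ be a normalized eigenstate of energy $E$. We prove, by downward induction on $n$ from $n=N$, that

$$
\|\Psi\|_{R<\delta}\lesssim_E\delta^{L+D/2}t(\delta)^\lambda,\qquad\frac{\Psi(\delta X,Y)}{G(\delta)}\to\sum_\alpha P_\alpha(X)B_\alpha(Y). \tag{S11}
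$$

The limit is in $L^2$, with $X$ bounded and $Y$ unrestricted.

Let $d(Y)$ be the distance from the cluster's center to the nearest other atom, with $d=\infty$ if $n=N$. Adding an atom raises $D$ by two and cannot lower $L$. The induction hypothesis therefore gives

$$
\|\Psi\|_{R<\rho,\ d<\rho}=\tilde O(\rho^{L+D/2+1}). \tag{S12}
$$

Choose $\rho_0$ as a small fixed multiple of $(E+K+1)^{-1/2}$, and put $\rho_j=2^{-j}\rho_0$. Partition $Y$-space into $\mathcal Y_0=\{d\ge\rho_0\}$ and $\mathcal Y_j=\{\rho_j\le d<2\rho_j\}$ for $j\ge1$.

Let $\chi_j(R,d)$ be a Lipschitz cutoff equal to one within distance $\rho_j/20$ of $\Omega_j=\{R<\rho_j/10,\ Y\in\mathcal Y_j\}$. Take it supported in $R\le\rho_j/4$ and $3\rho_j/4\le d\le3\rho_j$, with no upper limit on $d$ if $j=0$. On this support the cluster does not collide with other atoms.

Apply Lemma 2 to $\chi_j\Psi$ with $\mathcal L=h+H'+K$. The operator $h$ commutes with $\mathcal L$, and $|h|\le\mathcal L+K$. We obtain $\Phi_j$ such that

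$$
\Phi_j=\Psi\text{ on }\Omega_j,\qquad\|(\rho_j^2h)^k\Phi_j\|\le C_k\|\chi_j\Psi\|=\tilde O(\rho_j^{L+D/2+1}). \tag{S13}
$$

For $j=0$ the last estimate holds because $\rho_0^{-1}$ is polynomially bounded in $E$.

Fix $\delta<\rho_0/10$; for larger $\delta$ the bound in Eq. (S11) is trivial. By Lemma 5, a region with $\rho_j>10\delta$ contributes at most $\delta^{L+D/2}t(\delta)^\lambda\,\tilde O(\rho_j)$ to $\|\Psi\|_{R<\delta}$. This is summable over $j$. By Eq. (S12), all remaining regions together contribute $\tilde O(\delta^{L+D/2+1})$.

This proves the bound in Eq. (S11). Dominated convergence over $j$ proves the limit and closes the induction.

Now square, integrate over $Y$ with weight $w$, and average over eigenstates. The polynomial energy bounds justify the last step. This gives Eq. (7), with $\mathcal C_{\alpha\alpha'}$ a positive multiple of the average of $\int wB_\alpha\bar B_{\alpha'}\,dY$.

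It remains to show that $\mathcal C\ne0$ in a thermal state. For small $R_0$, Eqs. (S3) and (S6) make the form of $h$ coercive on antisymmetric functions supported in $R\le R_0$. There is thus a solution of $h\psi_0=0$ in this ball with boundary value $F_tP_1$.

For this solution, $u(R_0)=\|F_tP_1\|\ge1$ and $z_1(R_0)=u(R_0)^2/G(R_0)$. Statement 3 of Lemma 4 shows that $B_1\ne0$ when $R_0$ is small.

Choose $Y_0$ with the cluster's center in an open set where $w>0$, and with all other atoms at distinct points away from it. Multiply $\psi_0$ by the Gaussian ground state of the noninteracting oscillator in $Y$. The product solves the full Schrödinger equation near $(0,Y_0)$.

Cut the product off to a small neighborhood and antisymmetrize it. Permutations that do not act solely within the cluster produce disjoint copies. Lemma 2, with $\mathcal L=H+K$, now gives a physical state $\Phi\in\bigcap_k\operatorname{Dom}H^k$ whose amplitude $B_1(Y)$ is nonzero near $Y_0$.

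The expansion coefficients of $\Phi$ in eigenstates decay faster than any power of the energy. By Eq. (S11), its amplitude is the corresponding sum of eigenstate amplitudes. Some eigenstate therefore has $B_1\ne0$ near $Y_0$, and a thermal state gives it positive weight. ∎

### Pair correlations: proof of Theorem 1

Now let the cluster be a pair with arbitrary spins, so that $D=2$, $R=r/\sqrt2$ and $t=\ell$. Every triple has $L\ge1$ and $D=4$. Equation (S11) therefore gives

$$
\|\Psi\|_{R<\rho,\ d<\rho}=\tilde O(\rho^3). \tag{S14}
$$

Construct $\Phi_j$ as above. Fix $j$, drop the index, and set

$$
\mathcal N=\rho^{-1}\sum_{k\le3}\|(\rho^2h)^k\Phi\|=\tilde O(\rho^2).
$$

Absolute values below denote norms in $L^2(dY)$.

The boundary condition gives $\Phi=At+\Phi_{\rm reg}$, where $\Phi_{\rm reg}$ is locally in $H^2$ and vanishes at the origin. Away from the origin, $-\Delta\Phi=J$ with $J=h\Phi-O(R^2)\Phi$.

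Subtract the Newton potential of $J$ on the disc $R<\rho$. What remains is $A\ln(\rho/R)$ plus a harmonic function, with $L^2$ norm $\lesssim\rho\mathcal N$. Hence $|A|\lesssim\mathcal N$ and $|\Phi|\lesssim\mathcal Nt$ on a smaller disc. The same bounds hold for $\rho^2h\Phi$ and $(\rho^2h)^2\Phi$. In particular, the logarithmic coefficient $A_1$ of $h\Phi$ obeys $|A_1|\lesssim\mathcal N/\rho^2$.

Decompose into partial waves $\Phi^{(m)}$. For $m=0$,

$$
\Phi^{(0)}(R)=At-\int_0^RR'\ln(R/R')\,J^{(0)}(R')\,dR'.
$$

For $m\ne0$, the radial Green function is $(R_</R_>)^{|m|}/2|m|$, and the homogeneous solution is $R^{|m|}$. Applying these formulas to $h\Phi$ yields

$$
J^{(0)}=A_1t+\tilde O(\mathcal NR^2/\rho^4),\qquad J^{(\pm1)}=\tilde O(\mathcal NR/\rho^3).
$$

Apply them next to $\Phi$, using $\Delta[R^2(t+1)]=4t$:

$$
\Phi^{(0)}=At-\tfrac14A_1R^2(t+1)+\tilde O(\mathcal NR^4/\rho^4),
$$

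$$
\Phi^{(\pm1)}=b_\pm R+\tilde O(\mathcal NR^3/\rho^3),\qquad|b_\pm|=\tilde O(\mathcal N/\rho),
$$

$$
\sum_{|m|\ge2}|\Phi^{(m)}|^2=\tilde O(\mathcal N^2R^4/\rho^4).
$$

The angular average of $|\Phi|^2$ is therefore

$$
|A|^2t^2-\tfrac12\operatorname{Re}\langle A,A_1\rangle R^2t(t+1)+\left(|b_+|^2+|b_-|^2\right)R^2+\tilde O(\mathcal N^2R^4/\rho^4). \tag{S15}
$$

The same holds when the $Y$ integrals are restricted to $\mathcal Y_j$ and weighted with $w$. Since $\mathcal N^2=\tilde O(\rho^4)$, the remainder is $\tilde O(R^4)$ uniformly in $j$.

The three coefficients in Eq. (S15) are $\tilde O(\rho_j^4)$, $\tilde O(\rho_j^2)$ and $\tilde O(\rho_j^2)$. Their sums over $j$ converge and define the constants of Theorem 1.

On the disc $R<\delta$, there are $O(|\ln\delta|)$ regions with $\rho_j>10\delta$, each with remainder $\tilde O(R^4)$. The other regions carry total probability $\tilde O(\delta^6)$ by Eq. (S14). Their terms in the coefficient sums also integrate to $\tilde O(\delta^6)$ over the disc. Dividing by its area and averaging over eigenstates proves Eq. (2). For like spins only odd $m$ occur, which proves Eq. (3).

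Finally, the part of $\hat\psi_\uparrow(x)\hat\psi_\downarrow(x')$ that is odd under $x\leftrightarrow x'$ is $1/\sqrt2$ times the $S_z=0$ component of the triplet pair operator. In a spin-invariant state all three triplet components have the same density. The odd partial waves of $g_{\uparrow\downarrow}$ therefore sum to exactly $g_{\uparrow\uparrow}/2$, and $\kappa'=\kappa/2$. ∎

### Evaluation of the exponents

The lowest oscillator orbitals have densities $e^{-x^2}/\pi$ for $s$ and $x^2e^{-x^2}/\pi$ for $p_\pm$. The direct integrals $2\pi\int|\varphi|^2|\varphi'|^2$ equal $1$ for $ss$ and $1/2$ for both $sp$ and $pp$. Adding them gives:

- ↑↑↓: $\lambda=1+\tfrac12=\tfrac32$. The eigenspace is spanned by the two components of $x_1-x_2$, which gives Eq. (9).
- ↑↑↑↓: $\lambda=1+2\cdot\tfrac12=2$.
- ↑↑↑↓↓: $\lambda=2+3\cdot\tfrac12=\tfrac72$.
- ↑↑↑↓↓↓: $\lambda=2+6\cdot\tfrac12=5$.

For ↑↑↓↓, pairs involving an $s$ orbital contribute $2$. The two $p$ atoms add a direct term $1/2$, and the states $p_+p_-$ and $p_-p_+$ are coupled by a matrix element $1/2$. The eigenvalues are $3,\tfrac52,\tfrac52,2$, so $\lambda=3$.

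For closed shells, let $n_j(x)$ be the density of shell $j\ge0$. Mehler's formula reads

$$
\sum_jz^jn_j(x)=\frac{e^{-x^2(1-z)/(1+z)}}{\pi(1-z^2)}.
$$

It follows that

$$
\sum_{j,j'}z^jz'^{j'}\,2\pi\int n_jn_{j'}=\frac1{(1-z)(1-z')(1-zz')},
$$

so $2\pi\int n_jn_{j'}=\min(j,j')+1$. Summing over the occupied shells gives Eq. (8).
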